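\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bPi}{{\bm\Pi}}
\newcommand{\bsig}{{\bm\sigma}}
\newcommand{\cD}{{\cal D}}

\begin{document}
\allowdisplaybreaks
\title{An elementary derivation of the Laplace-Runge-Lenz vector for arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Nikitin's classification of the matrix potentials
which admit a Laplace-Runge-Lenz vector with arbitrary spin. The spin-dependent
determining equation is shown to say only that the product of the potential and
${\bf S}\cdot{\bf x}$ is constant. The potentials are read off from this
condition, and the commutation relations follow from an identity for double
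vector products. As a complement, all bound states are found in closed form for
every spin.
\end{abstract}
\maketitle

\section{Introduction}

The degeneracy of the Hydrogen spectrum is explained by the Laplace-Runge-Lenz
(LRL) vector. Pauli \cite{Pauli} used this integral of motion to compute the
energy levels, and Fock \cite{Fock} and Bargmann \cite{Barg} identified the
underlying symmetry group as SO(4).

Such a symmetry survives the introduction of spin if the Coulomb potential is
replaced by a suitable matrix. In the plane this was discovered by Pron'ko and
Stroganov \cite{PS} for spin $\frac12$ and extended to all spins by Pronko
\cite{Pr}. In three dimensions Nikitin treated spin $\frac12$ in \cite{N12} and
arbitrary spin in \cite{N13}. Spins $0$, $\frac12$ and $1$ in any dimension were
studied in \cite{N14}, and Quesne \cite{Q} gave an algebraic derivation for spin
$\frac12$ based on the algebra so($d+1,1$).

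The main result of \cite{N13} is that for each spin $s$ there is exactly one
potential, up to a coupling constant, for which the natural analogue of the LRL
vector is conserved, and that the resulting symmetry algebra of the bound states
is so(4). The proof in \cite{N13}, which is the only one we know for general
$s$, expands the potential in the $2s+1$ spectral projectors of
$\bS\cdot\bx/|\bx|$. It then differentiates the projectors by a formula taken from
earlier work, separates linearly independent matrices and solves a recurrence
for the coefficients. The determining equations and the commutation relations
are stated there without calculation.

In the present paper the whole result, including these two omitted calculations,
is proved with vector algebra and Schur's lemma. The idea is to multiply the
determining equation for the potential $V$ by $\bx$. The scalar product vanishes
identically, and the vector product is the gradient of $V\,\bS\cdot\bx$. Hence
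$V\,\bS\cdot\bx$ is constant, and this fixes $V$. In \cite{N13} this property is
noticed after the potentials have been found; here it replaces their
calculation. It has a planar precursor in \cite{Pr}, where the commutator with
the Hamiltonian contains the gradient of the anticommutator of $V$ with $S_3$.

The proof occupies section III and needs only the notation of section II.
Section IV is a complement. It gives the bound states for all spins at once, in
place of the separate analyses of $s=\frac12,1,\frac32$ in \cite{N13}.

\section{Notation and the Hydrogen atom}

We put $\bp=-\ri\nabla$, ${\bf L}=\bx\times\bp$, $r=|\bx|$ and ${\bf n}=\bx/r$.
Repeated indices are summed, and factors in scalar and vector products keep their
written order. The Hamiltonian and the LRL vector of the Hydrogen atom are
\[
H=\frac{p^2}{2m}+V,\qquad
\bK=\frac1{2m}(\bp\times{\bf L}-{\bf L}\times\bp)+\bx V,\qquad V=\frac\alpha r .
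\]

Let us recall Fock's description of its bound states, which is used only in
section IV. With $\bsig$ the Pauli matrices, define the SU(2) matrices
\begin{gather}\label{w}
w=\frac{1+\ri\bsig\cdot\bp}{\sqrt{1+p^2}},\qquad
u=w^2=\frac{1-p^2+2\ri\bsig\cdot\bp}{1+p^2}.
\end{gather}
The map $\bp\mapsto u$ is the stereographic parametrization of the sphere
SU(2)$=S^3$, with volume element $8(1+p^2)^{-3}d^3p$. Let $D_q$ be the
representation of SU(2) with spin $q$. Its matrix elements span the spherical
harmonics of degree $2q$ on $S^3$. Fock's result \cite{Fock,BI} is that if $Y$ is
such a harmonic, then the function $f$ with Fourier transform
$\hat f=(1+p^2)^{-2}Y(u)$ satisfies
\begin{gather}\label{fock}
(1+p^2)f=\frac{2N}{r}f,\qquad N=2q+1.
\end{gather}

\section{Potentials and symmetry algebra for arbitrary spin}

Let $\bS$ be the irreducible hermitian spin matrices of size $2s+1$, so that
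$\bS\times\bS=\ri\bS$ and $\bS^2=s(s+1)$. The matrix $\bS\cdot{\bf n}$ has the
simple eigenvalues $\nu=-s,\dots,s$, and we denote its spectral projectors by
$\Lambda_\nu$. Let $V(\bx)$ be any smooth matrix function on
$\mathbb R^3\setminus\{0\}$; rotational invariance is not assumed. Following
\cite{N13}, consider the differential operators
\begin{gather}\label{def}
\bJ={\bf L}+\bS,\qquad H=\frac{p^2}{2m}+V,\qquad
\bK=\frac1{2m}(\bp\times\bJ-\bJ\times\bp)+\bx V
\end{gather}
on this domain.

\medskip\noindent{\bf Theorem 1} (Nikitin \cite{N13}).
{\it The vector $\bK$ commutes with $H$ if and only if $V=\alpha V_s$, where
$\alpha$ is a constant and
\begin{gather}\label{pot}
V_s=\frac{\Lambda_0}{r}\quad\text{for integer }s,\qquad
V_s=(\bS\cdot\bx)^{-1}=\frac1r\sum_\nu\frac{\Lambda_\nu}{\nu}
\quad\text{for half integer }s.
\end{gather}
In this case $[H,\bJ]=0$ and
\begin{gather}\label{alg}
[J_a,J_b]=\ri\varepsilon_{abc}J_c,\qquad
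[K_a,J_b]=\ri\varepsilon_{abc}K_c,\qquad
[K_a,K_b]=-\frac{2\ri}{m}\varepsilon_{abc}J_cH.
\end{gather}
Moreover, $\bJ\cdot\bK=0$ for integer $s$ and $\bJ\cdot\bK=\alpha$ for half
integer $s$.}
\medskip

At a fixed energy $E$, relations (\ref{alg}) define the algebra so(4) if $E<0$
and so(1,3) if $E>0$. The potential is hermitian exactly when $\alpha$ is real.

\subsection{Determining equations}

Since $[p_a,J_b]=\ri\varepsilon_{abc}p_c$, we have
$\bp\times\bJ+\bJ\times\bp=2\ri\bp$. Thus
\begin{gather}\label{Pi}
m\bK=\bPi+m\bx V,\qquad \bPi=\bp\times\bJ-\ri\bp=\ri\bp-\bJ\times\bp .
\end{gather}
The vector $\bPi$ commutes with $p^2$, so
$m[H,\bK]=\frac12[p^2,\bx V]+[V,\bPi]$. The Leibniz rule, together with
$[V,\bp]=\ri\nabla V$ and
$\nabla V\times{\bf L}=\bx(\nabla V\cdot\bp)-(\bx\cdot\nabla V)\bp$, gives
\begin{align*}
\tfrac12[p^2,\bx V]&=-\ri V\bp-\ri\bx(\nabla V\cdot\bp)-\nabla V-\tfrac12\bx\Delta V,\\
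[V,\bPi]&=\ri\bx(\nabla V\cdot\bp)-\ri(\bx\cdot\nabla V)\bp
+\ri\nabla V\times\bS+\bp\times[V,\bJ]+\nabla V.
\end{align*}
Adding these lines we obtain
\begin{gather}\label{HK}
m[H,\bK]=-\ri W\bp+\bp\times{\bf R}+{\bf G},
\end{gather}
where $W$, ${\bf R}$ and ${\bf G}$ are the matrix functions
\[
W=V+\bx\cdot\nabla V,\qquad
{\bf R}=[V,\bJ]=\ri\bx\times\nabla V-[\bS,V],\qquad
{\bf G}=\ri\nabla V\times\bS-\tfrac12\bx\Delta V.
\]
The coefficient of $p_b$ in the $a$th component of (\ref{HK}) is
$-\ri\delta_{ab}W+\varepsilon_{abc}R_c$. Its symmetric and antisymmetric parts in
$a,b$ must vanish separately. Therefore $[H,\bK]=0$ if and only if $W=0$,
${\bf R}=0$ and ${\bf G}=0$.

\subsection{Their solution}

Suppose that $W=0$ and ${\bf R}=0$, i.e.,
\begin{gather}\label{WR}
\bx\cdot\nabla V=-V,\qquad \ri\bx\times\nabla V=[\bS,V].
\end{gather}
From $r^2\Delta=(\bx\cdot\nabla)(\bx\cdot\nabla+1)+(\bx\times\nabla)^2$ we get
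$r^2\Delta V=-[S_a,[S_a,V]]$. Hence
\begin{align}
\bx\cdot{\bf G}&=[S_a,V]S_a+\tfrac12[S_a,[S_a,V]]=\tfrac12[\bS^2,V]=0,\label{rad}\\
\bx\times{\bf G}&=\ri(\nabla V)(\bS\cdot\bx)-\ri(\bx\cdot\nabla V)\bS
=\ri\nabla(V\,\bS\cdot\bx).\label{tan}
\end{align}
So the remaining equation ${\bf G}=0$ says precisely that
\begin{gather}\label{Q}
Q=V\,\bS\cdot\bx\quad\text{is a constant matrix.}
\end{gather}

Both factors of $Q$ commute with $\bJ$. A constant $Q$ therefore commutes with
$\bS$, and is a number by Schur's lemma.

If $s$ is half integer, then $\bS\cdot\bx$ is invertible and
$V=Q(\bS\cdot\bx)^{-1}$.

If $s$ is integer, then $\bS\cdot\bx$ is singular, so $Q=0$. Since $V$ also
commutes with $\bS\cdot\bx=\bx\cdot\bJ$, whose kernel is one-dimensional, we have
$V=f\Lambda_0$ with $f=\mathrm{tr}\,V$. The traces of equations (\ref{WR}) give
$f=\alpha/r$.

Conversely, each potential (\ref{pot}) is $1/r$ times a polynomial in
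$\bS\cdot{\bf n}$, so it satisfies (\ref{WR}), and it clearly satisfies
(\ref{Q}). This proves the first assertion of the theorem, and ${\bf R}=0$ means
that $[H,\bJ]=0$.

\subsection{Commutation relations}

The first two relations (\ref{alg}) say that $\bJ$ and $\bK$ are vectors, which
is clear because $V$ commutes with $\bJ$. To obtain the third, note that for any
triple of operators $\bU$
\[
(\bU\times(\bp\times\bJ))_a=U_bp_aJ_b-(\bU\cdot\bp)J_a
=(\bU\cdot\bJ)p_a-(\bU\cdot\bp)J_a+\ri(\bU\times\bp)_a.
\]
This gives the first of the following identities, and the second is its formal
adjoint:
\begin{gather}\label{bac}
\bU\times\bPi=(\bU\cdot\bJ)\bp-(\bU\cdot\bp)\bJ,\qquad
\bPi\times\bU=\bJ(\bp\cdot\bU)-\bp(\bJ\cdot\bU).
\end{gather}
By (\ref{Pi}) and $\bJ\times\bJ=\ri\bJ$ we have $\bPi\cdot\bJ=\bJ\cdot\bPi=0$ and
$\bPi\cdot\bp=\ri p^2$. In particular $\bJ\cdot\bK=Q$, as asserted. Taking
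$\bU=\bPi$ and $\bU=\bx V$ in (\ref{bac}) we find
\begin{align*}
\bPi\times\bPi&=-\ri\bJ p^2,\\
\bx V\times\bPi+\bPi\times\bx V&=[Q,\bp]+\bJ\,[p_b,x_bV]
=-\ri\bJ(3V+\bx\cdot\nabla V)=-2\ri\bJ V.
\end{align*}
Hence $m^2\bK\times\bK=-\ri\bJ(p^2+2mV)=-2\ri m\bJ H$, which is the third
relation (\ref{alg}). Theorem 1 is proved.

\section{Bound states for arbitrary spin}

Let $\alpha\neq0$ be real. Since $\|V_s\|\le2/r$, Hardy's inequality and the
Kato-Rellich theorem \cite{RS} show that $H$ is self-adjoint on the Sobolev space
of functions with $(1+p^2)\psi\in L^2$. By a bound state we mean an eigenvector
in this space with $E<0$.

\medskip\noindent{\bf Theorem 2.}
{\it For half integer $s$ the bound state energies are
\begin{gather}\label{Eh}
E=-\frac{m\alpha^2}{2l^2N^2},\qquad l=\tfrac12,\tfrac32,\dots,s,\quad N=s+1,s+2,\dots,
\end{gather}
and each pair $(l,N)$ contributes one irreducible so(4) multiplet, of dimension
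$N^2-l^2$. For integer $s$ there are no bound states if $\alpha>0$. If
$\alpha<0$ the energies are
\begin{gather}\label{Ei}
E=-\frac{m\alpha^2}{2N^2},\qquad N=s+1,s+2,\dots,
\end{gather}
and each level is one multiplet of dimension $N^2$. In the rescaled variables
introduced next, the eigenvectors are given by formula (\ref{psi}) below.}

\subsection{Multiplets in the momentum representation}

Taking $\sqrt{-2mE}\,\bx$ as the new variable $\bx$, we turn $H\psi=E\psi$ into
\begin{gather}\label{resc}
(1+p^2)\psi=-2kV_s\psi,\qquad k=\frac{m\alpha}{\sqrt{-2mE}}.
\end{gather}
Thus $E=-m\alpha^2/(2k^2)$, and $k$ has the sign of $\alpha$. Equation
(\ref{resc}) is the eigenvalue problem with mass $1$, coupling $k$ and energy
$-\frac12$. On its solutions the corresponding LRL vector coincides with
\begin{gather}\label{M}
\bM=\bPi-\tfrac12\bx(1+p^2),\qquad\text{and}\qquad
\bJ\cdot\bM=-\tfrac12(\bS\cdot\bx)(1+p^2).
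\end{gather}
In the momentum representation $\bx=\ri\nabla_p$. Using
$\bp\times{\bf L}=p^2\bx-\bp(\bp\cdot\bx)$ we get
$\bM=\bp\times\bS+\frac12(p^2-1)\bx-\bp(\bp\cdot\bx)-2\ri\bp$. Conjugation by
$(1+p^2)^2$ replaces $\bx$ by $\bx-4\ri\bp/(1+p^2)$ and removes the last term:
\begin{gather}\label{Mc}
(1+p^2)^2\,\bM\,(1+p^2)^{-2}=\bp\times\bS+\tfrac12(p^2-1)\bx-\bp(\bp\cdot\bx).
\end{gather}

Let $g$ and $q$ be spins such that $D_g\otimes D_q$ contains $D_s$, i.e.,
\begin{gather}\label{tri}
|g-q|\le s\le g+q,\qquad g+q-s\in\mathbb Z.
\end{gather}
Let ${\bf g}$ and ${\bf q}$ be the spin matrices of the two factors, and put
$\bj_\pm={\bf g}\pm{\bf q}$. These six matrices act irreducibly on the tensor
product. Let $T$ be the Clebsch-Gordan projection onto $D_s$, so that
$T\bj_+=\bS T$. For a vector $v$ of the tensor product define $\psi_v$ by
\begin{gather}\label{psi}
\hat\psi_v(\bp)=\frac{T\cD v}{(1+p^2)^2},\qquad \cD=D_g(w)\otimes D_q(w^{-1}),
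\end{gather}
with $w$ given by (\ref{w}). As $\cD$ is unitary, $(1+p^2)\psi_v\in L^2$.

Multiplication of Pauli matrices gives
\[
(\nabla_pw)w^{-1}=\ri\,\frac{\bsig+\bp\times\bsig}{1+p^2},\qquad
w\bsig w^{-1}=\frac{(1-p^2)\bsig+2\bp(\bp\cdot\bsig)+2\bp\times\bsig}{1+p^2}.
\]
These relations carry over to $D_g$ with $\bsig$ replaced by $2{\bf g}$, and
likewise to $D_q$. Since $w(\bp)^{-1}=w(-\bp)$, they yield
\[
\bx\cD=-2\,\frac{\bj_-+\bp\times\bj_+}{1+p^2}\,\cD,\qquad
\cD\,\bj_\pm=\frac{(1-p^2)\bj_\pm+2\bp(\bp\cdot\bj_\pm)+2\bp\times\bj_\mp}{1+p^2}\,\cD.
\]
Substituting the first formula and comparing with the second, we find
\[
(\bj_+-\bp\times\bx)\cD=\cD\,\bj_+,\qquad
\left(\bp\times\bj_++\tfrac12(p^2-1)\bx-\bp(\bp\cdot\bx)\right)\cD=\cD\,\bj_-.
\]
Now apply $T$ and use (\ref{Mc}). The result is
\begin{gather}\label{act}
\bJ\psi_v=\psi_{\bj_+v},\qquad \bM\psi_v=\psi_{\bj_-v}.
\end{gather}
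The map $v\mapsto\psi_v$ is nonzero because $\hat\psi_v(0)=Tv$. So the functions
$\psi_v$ form an irreducible so(4) multiplet of dimension $(2g+1)(2q+1)$. Since
$\bj_+\cdot\bj_-={\bf g}^2-{\bf q}^2$, equations (\ref{M}) and (\ref{act}) give
\begin{gather}\label{cas}
(\bS\cdot\bx)(1+p^2)\psi_v=-2(g-q)N\psi_v,\qquad N=g+q+1.
\end{gather}

\subsection{Hamiltonian eigenvectors}

For half integer $s$ we have $g\ne q$, and (\ref{cas}) is just equation
(\ref{resc}) with $k=(g-q)N$.

For integer $s$ and $g\neq q$, equation (\ref{cas}) shows that $\psi_v$ takes
values in the range of $\bS\cdot\bx$. Hence $V_s\psi_v=0$.

For integer $s$ and $g=q$, first take for $v$ the singlet $v_0$, which is fixed by
$D_q(w)\otimes D_q(w)$. Then $\cD v_0=(D_q(u)\otimes1)v_0$, so every component of
$\psi_{v_0}$ satisfies (\ref{fock}). Also
$(\bS\cdot\bx)\psi_{v_0}=\bx\cdot\bJ\psi_{v_0}=0$, so
$\Lambda_0\psi_{v_0}=\psi_{v_0}$. Thus $\psi_{v_0}$ solves (\ref{resc}) with
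$k=-N$. By Theorem 1, $\bJ$ and $\bM$ map solutions of this equation on
$\bx\ne0$, understood as distributions, to solutions. By (\ref{act}) and
irreducibility, every $\psi_v$ is then a solution on $\bx\neq0$, and hence in
$L^2$, since both sides of (\ref{resc}) are square integrable.

In all cases, therefore,
\begin{gather}\label{lam}
-2V_s\psi_v=\lambda(1+p^2)\psi_v,
\end{gather}
where $\lambda=1/((g-q)N)$ for half integer $s$, while for integer $s$ we have
$\lambda=-1/N$ if $g=q$ and $\lambda=0$ otherwise.

\subsection{Completeness}

Use the scalar product
$\langle\psi,\psi'\rangle=\int(1+p^2)\hat\psi^\dagger\hat\psi'\,d^3p$. Up to a
constant factor, the map $\psi\mapsto D_s(w)(1+p^2)^2\hat\psi$ is an isometry
into $L^2(S^3,\mathbb C^{2s+1})$. It sends $\psi_v$ to $T(D_g(u)\otimes1)v$, a
column of harmonics of degree $2g$. For fixed $g$, the multiplets with
$q=|g-s|,\dots,g+s$ are inequivalent and so linearly independent. Their total
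dimension is $(2g+1)^2(2s+1)$, so they span all such columns. Spherical harmonics
are complete, and hence so are the functions $\psi_v$.

Let $\psi$ be any solution of (\ref{resc}) in the Sobolev space. Since $V_s$ is
hermitian, (\ref{lam}) gives $(\lambda-1/k)\langle\psi_v,\psi\rangle=0$. The
$\psi_v$ with $\lambda=1/k$ span a finite-dimensional space of solutions.
Subtracting from $\psi$ its projection onto this space leaves a solution
orthogonal to all $\psi_v$, which must be zero. So there are no other bound
states.

It remains to put $l=|g-q|$. Conditions (\ref{tri}) become $l\le s$ and
$N=s+1,s+2,\dots$ with $s-l$ an integer, and $(2g+1)(2q+1)=N^2-l^2$. The
requirement $k\alpha>0$ fixes the sign of $g-q$ for half integer $s$, and forces
$\alpha<0$ for integer $s$. Theorem 2 is proved.

\section{The systems with spins $\frac12$, $1$ and $\frac32$}

In the half integer examples of \cite{N13} the coupling constant is
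$\alpha'=\alpha/s$. Theorem 2 gives
\begin{align*}
s=\tfrac12:&\quad E=-\frac{m\alpha'^2}{2N^2},&N&=\tfrac32,\tfrac52,\dots,\\
s=1:&\quad E=-\frac{m\alpha^2}{2N^2},&N&=2,3,\dots,\\
s=\tfrac32:&\quad E=-\frac{m\alpha'^2}{2N^2}\ \text{ and }\ E=-\frac{9m\alpha'^2}{2N^2},&N&=\tfrac52,\tfrac72,\dots
\end{align*}
These are the series found in \cite{N13}. The preprint version of that paper also
admits $N=1$ for $s=1$, and $N=\frac32$ in the second series for $s=\frac32$.
These two levels do not occur, as can be checked independently. Their states
would have total angular momentum $0$ and $\frac12$ respectively, and hence
orbital momentum at least $1$. Comparison with the Hydrogen atom then gives
$E\ge-m\alpha^2/8$ and $E\ge-9m\alpha'^2/8$, whereas the two levels would lie at
$-m\alpha^2/2$ and $-2m\alpha'^2$.

\section{Discussion}

The classification of \cite{N13} rests on the two identities (\ref{rad}) and
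(\ref{tan}). They show that, for a rotationally invariant potential of degree
$-1$, the LRL vector is conserved exactly when the Casimir operator
$\bJ\cdot\bK=V\,\bS\cdot\bx$ is a constant. The difference between integer and
half integer spins comes only from whether $\bS\cdot\bx$ is invertible. As in
\cite{N13}, uniqueness refers to integrals of motion of the form (\ref{def}).

Section IV is an adaptation of Fock's method. For $s=\frac12$, the passage to a
first order equation in the momentum representation is already in \cite{N13}, and
energy-rescaled (Sturm) integrals of motion are used in \cite{Q}. The numbers
$(g-q)(g+q+1)$ are known in geometry: up to normalization they are the
eigenvalues of the higher spin Dirac operator on $S^3$ \cite{Br,Ho}. We have not
found the spectra (\ref{Eh}), (\ref{Ei}) for $s>\frac32$, or the eigenvectors
(\ref{psi}) of these Hamiltonians for general $s$, in the literature.

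\end{document}
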